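\documentclass[10pt,a4paper]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmprime}{Theorem 1$'$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Db}{\bar{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title{$\boldsymbol{\mathrm{H^{\alpha}}}$-flow of mean convex, complete graphs without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

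\begin{document}
\maketitle

\begin{abstract}
We prove long-time existence for complete, mean convex graphs in $\R^{n+1}$ that move by a power $\alpha>0$ of the mean curvature. The height function need not be proper, and the mean curvature may vanish. For strictly mean convex initial data, the flow is smooth and strictly mean convex for all time if $\alpha\ge\frac{n-2}{n}$. This range is optimal: for every smaller exponent there is a bounded, strictly mean convex, entire graph that becomes a hyperplane in finite time.
\end{abstract}

\section{Introduction}

A family of hypersurfaces $M_t\subset\R^{n+1}$ with mean curvature $H\ge0$ is an $H^\alpha$-flow, $\alpha>0$, if
\begin{equation}\label{flow}
\langle\dot X,\nu\rangle=H^\alpha .
\end{equation}
For closed convex hypersurfaces this flow was studied by Schulze \cite{Sch1,Sch2}. Our subject is the non-compact, graphical case.

For $\alpha=1$, Ecker and Huisken \cite{EH} showed that an entire graph has a smooth evolution for all time, however it behaves at infinity. S\'aez and Schn\"urer \cite{SS} treated complete graphs over subsets of $\R^n$. Maurer \cite{Maurer} extended their result to all $\alpha>0$ under two hypotheses on the initial function $u_0$: its graph has $H>0$, and all sets $\{u_0\le a\}$ are compact. The second one forces $u_0$ to tend to $+\infty$ in every direction. We remove both hypotheses, and we determine the exponents for which $H>0$ persists.

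By a \emph{complete graph} we mean a continuous function $u_0\colon\R^n\to\Rb=[-\infty,\infty]$ which is smooth on the non-empty open set $\Omega_0=\{u_0\in\R\}$. Every smooth function on $\R^n$ is an example. So is every smooth function on an open set that tends to $+\infty$ at each boundary point, extended by $+\infty$. For $\alpha<1$ we will assume
\begin{equation}\label{D}
\dist\big(\{u_0=+\infty\},\{u_0=-\infty\}\big)>0 .\tag{D}
\end{equation}
This is void if one of the two sets is empty, as in the examples just given. It also holds whenever $\Omega_0$ is bounded.

\begin{thm}\label{thm intro}
Let $\alpha>0$ and let $u_0$ be a complete graph with $H\ge0$. If $\alpha<1$, assume \eqref{D}. Then there is a classical $H^\alpha$-flow of complete graphs that starts at $u_0$ and exists for all time. If $\graph u_0$ has $H>0$ and $\alpha\ge\frac{n-2}{n}$, then this flow is smooth and has $H>0$ for all $t>0$. (Theorem 1$'$ is the precise statement.)
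\end{thm}

Neither restriction can be omitted.

\begin{thm}\label{thm sharp}
(a) If $0<\alpha<\frac{n-2}{n}$, there is a bounded, smooth $u_0\colon\R^n\to\R$ with $H>0$ such that every $H^\alpha$-flow of complete graphs starting at $u_0$ vanishes identically after a finite time.

(b) If $n\ge4$ and $0<\alpha<\frac{n-3}{n-1}$, there is a complete graph with $H>0$, violating \eqref{D}, from which no $H^\alpha$-flow of complete graphs exists for all time.
\end{thm}

Thus every strictly mean convex entire graph has a strictly mean convex evolution for all time if and only if $\alpha\ge\frac{n-2}n$. Condition \eqref{D} can be dropped in all dimensions if and only if $\alpha\ge1$. For a fixed $n$, we leave open whether \eqref{D} is needed for the exponents $\alpha<1$ not covered by (b). We do not address uniqueness.

Let us compare this with other earlier work. Franzen \cite{Franzen} constructed the $H^\alpha$-flow of strictly convex entire graphs under a condition on the normal at infinity. Convex complete graphs are treated in \cite{CDKL} for powers of the Gauss curvature, and in \cite{LiLv} for powers of more general curvature functions. In these papers, as in \cite{Maurer}, the estimates are localized with a hyperplane that cuts off a compact piece of the hypersurface. In our setting there may be no such hyperplane. The exponent $\frac{n-2}n$ is known from the fast diffusion equation $\partial_tv=\Delta v^\alpha$, whose solutions can vanish in finite time below it \cite{Vazquez}. The mean curvature solves such an equation with a reaction term, but on a moving hypersurface whose geometry at infinity is not controlled.

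We turn to the proof. As in \cite{Maurer}, the solution is a limit of solutions of bounded problems, and the task is to find local estimates. For $\alpha\neq1$, a cut-off function in space produces an error of size $H$. If $\alpha\ge1$, we absorb it by letting the cut-off function depend on the speed. The main work lies in the case $\alpha<1$. There we first show that the set where the graph is very steep has small measure, in the spirit of Bombieri, De Giorgi and Miranda \cite{BDM}. Then we show that a single very steep point forces this set to have a definite measure. This second step combines Korevaar's tilted cut-off function \cite{Korevaar} with the parabolic contact set method \cite{Tso}, in which we include a normal variable as Brendle does in \cite{Brendle}.

To allow $H=0$, we prove a H\"older estimate for the speed by DiBenedetto's intrinsic scaling \cite{DiB}. Porous medium estimates were already applied to the convex $H^\alpha$-flow in \cite{Sch2}. Finally, we show that for $\frac{n-2}n\le\alpha<1$ the flow cannot reach a minimal graph in finite time. For this we combine a relative area identity with an adaptation of the test functions that Grigor'yan and Sun \cite{GS} used for the inequality $\Delta v+v^p\le0$.

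Section \ref{sec prelim} fixes the notation. The approximating flows are constructed in Section \ref{sec aux} and estimated in Section \ref{sec est}. Section \ref{sec pos} deals with the zeros of $H$. Both theorems are proved in Section \ref{sec complete}.

\section{Preliminaries}\label{sec prelim}

\subsection{Sign convention}

We write $X=(x,X^{n+1})$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. Derivatives in $x$ and $X$ are denoted by $D$ and $\Db$. The symbols $\nabla$, $\Delta$, $\mu$ refer to the induced metric, and $A$ is the second fundamental form. Balls in $\R^n$ are written $B^n_r(x)$, and $B_R$ is the ball about the origin in $\R^{n+1}$. On $\graph u$ we use the upward normal, so that
\[
w=(1+|Du|^2)^{-1/2},\qquad\nu=w\,(-Du,1),\qquad H=\dv(w\,Du)=w\,g^{ij}u_{ij},\qquad\Delta X=H\nu ,
\]
where $g^{ij}=\delta_{ij}-w^2u_iu_j$. We abbreviate
\[
F=H^\alpha,\qquad\sigma=\tfrac1\alpha-1 .
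\]

\subsection{Parametrizations}

In the graphical parametrization, \eqref{flow} reads
\begin{equation}\label{graph}
w\,u_t=H^\alpha .
\end{equation}
Time derivatives in the parametrization with $\dot X=F\nu$ are written $\ddt$.

An \emph{$H^\alpha$-flow of complete graphs} is a continuous function $u\colon\R^n\times[0,\infty)\to\Rb$ with the following property: on $\Omega\cap\{t>0\}$, where $\Omega=\{u\in\R\}$, it is of class $C^{2;1}$, has $H\ge0$, and solves \eqref{graph}. Continuity with values in $\Rb$ is the maximality condition of \cite{Maurer}. The time slices of $\Omega$ are denoted by $\Omega_t$.

Such a function is non-decreasing in $t$. Moreover, spheres are barriers. If a closed ball of radius $R$ lies in $\{X^{n+1}>u(x,0)\}$, then the concentric open ball of radius
\begin{equation}\label{sphere}
R(t)=\big(R^{1+\alpha}-(1+\alpha)\,n^\alpha t\big)^{1/(1+\alpha)}
\end{equation}
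lies in $\{X^{n+1}>u(x,t)\}$. Indeed, a ball that shrinks slightly faster cannot be touched for a first time. Note that $R-R(t)\to0$ as $R\to\infty$ for fixed $t$.

\subsection{Evolution equations}

On a smooth solution with $H>0$ we use the operator
\[
\LL=\frac{H^{1-\alpha}}{\alpha}\ddt-\Delta .
\]
The following identities are standard; see \cite[Lemma 2]{Maurer} and its proof:
\begin{equation}\label{evol}
\LL\nu=|A|^2\nu,\qquad\LL w=|A|^2w,\qquad\LL F=|A|^2F,\qquad\ddt\dd\mu=-HF\dd\mu .
\end{equation}
For functions $\varphi(X,t)$ and $\eta(x,t)$, the chain rule gives
\begin{align}
\LL\varphi&=\tfrac1\alpha H^{1-\alpha}\varphi_t+\sigma H\langle\Db\varphi,\nu\rangle-\tr_{M_t}\Db^2\varphi,\label{L amb}\\
\LL\eta&=\tfrac1\alpha F^\sigma\eta_t-g^{ij}\eta_{ij}-\sigma Hw\,Du\cdot D\eta.\label{L graph}
\end{align}

\begin{lem}\label{lem theta}
The function $\vartheta=1-(1+F)^{-1/(2\alpha)}$ takes values in $[0,1)$ and satisfies
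\[
\LL\vartheta\ge S(H)+|\nabla\vartheta|^2,
\]
where $S\ge0$ depends only on $n$ and $\alpha$, and $S(H)/H\to\infty$ as $H\to\infty$.
\end{lem}

\begin{proof}
As a function of $F$, $\vartheta$ satisfies $-\vartheta''\ge(\vartheta')^2$. By \eqref{evol}, $\LL\vartheta=\vartheta'F|A|^2-\vartheta''|\nabla F|^2$. Take $S=\vartheta'FH^2/n$, which grows like $H^{3/2}$.
\end{proof}

\section{Auxiliary problems}\label{sec aux}

In this section and the next, $u_0$ satisfies the hypotheses of the first assertion of Theorem \ref{thm intro}. We use Maurer's solution of a Dirichlet problem in which the equation is modified near the boundary. The following is \cite[Lemma 3]{Maurer} together with steps (1) and (6) of its proof, with the modification supported in $\{v_0>a-1\}$.

\begin{lem}[Maurer]\label{lem Maurer}
Let $Q\subset\R^n$ be open, bounded and smooth. Let $v_0\in C^\infty(\overline Q)$ satisfy $H[v_0]>0$ and $v_0\le a$ on $\overline Q$, and $v_0=a$ on $\partial Q$. Then there is a smooth function $v$ on $\overline Q\times[0,\infty)$ with $v(\cdot,0)=v_0$, $v_t>0$ and $H>0$ which solves \eqref{graph} on $\{v_0<a-1\}\times[0,\infty)$.
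\end{lem}

\begin{lem}\label{lem approx}
For large $k\in\mathbb N$ there are continuous functions $u_k\colon\R^n\times[0,\infty)\to(-\infty,k]$, non-decreasing in $t$, which are smooth solutions of \eqref{graph} with $H>0$ on $\{u_k<k\}$. Moreover, $u_k(\cdot,0)\to u_0$ in $C^2_{\mathrm{loc}}(\Omega_0)$, and locally uniformly on $\R^n$ as maps into $\Rb$.
\end{lem}

\begin{proof}
The set $K=\{|x|^2\le2k+4,\ |u_0|\le k+4\}$ is a compact subset of $\Omega_0$. Put $f=u_0+\eps e^{\Lambda x_1}$. For large $\Lambda$, the linearization of $H$ at $u_0$, applied to $e^{\Lambda x_1}$, is positive on $K$. Hence $H[f]>0$ on $K$ for small $\eps>0$. We also require that $\eps e^{\Lambda x_1}$ has $C^2$-norm at most $\frac1{2k}$ on $\{|x|^2\le2k+4\}$.

Next we take a smoothed maximum of $f$ and $q=|x|^2-k$. Let $\chi$ be smooth, with $\chi(s)=s_+$ for $|s|\ge1$ and $\chi''>0$ on $(-1,1)$. For $0<\delta\le\frac1{2k}$ set
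\[
v_0=q+\delta\,\chi\big((f-q)/\delta\big).
\]
Then $\max\{f,q\}\le v_0\le\max\{f,q\}+\delta$. The set $\{v_0\le k+3\}$ is compact, and $v_0$ is smooth near it. We claim that $H[v_0]>0$ on this set if $\delta$ is small. Where $f<q-\delta$, we have $v_0=q$. The remaining points lie in $K$. There, with $\theta=\chi'\in[0,1]$ and $Y=Df-Dq$,
\[
Dv_0=\theta Df+(1-\theta)Dq,\qquad D^2v_0=\theta D^2f+(1-\theta)D^2q+\delta^{-1}\chi''\,Y\otimes Y .
\]
Since $H[f]$ and $H[q]$ are positive on $K$, it follows that
\[
g^{ij}(Dv_0)\,(v_0)_{ij}\ge c-C\theta(1-\theta)|Y|+c\,\delta^{-1}\chi''|Y|^2
\]
with $c,C>0$ independent of $\delta$. If $C\theta(1-\theta)|Y|\ge c$, then $|Y|$ and $\theta(1-\theta)$ are bounded away from zero, and hence so is $\chi''$. The last term then dominates for small $\delta$. This proves the claim.

Choose a regular value $a\in(k+1,k+2)$ of $v_0$ and apply Lemma \ref{lem Maurer} on $Q=\{v_0<a\}$. Let $u_k=\min\{v,k\}$ over $Q$, and $u_k=k$ elsewhere. Since $v\ge v_0$, this function is continuous, and $\{u_k<k\}\subset\{v_0<a-1\}\times[0,\infty)$. The initial values converge because $q\to-\infty$ locally uniformly as $k\to\infty$.
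\end{proof}

Let $u^*(x,t)$ and $u_*(x,t)$ be the upper and lower limits of $u_k(y,s)$ as $k\to\infty$ and $(y,s)\to(x,t)$. The next lemma is the only place where \eqref{D} is used.

\begin{lem}\label{lem onesided}
We have $u^*(\cdot,0)=u_*(\cdot,0)=u_0$. If $\alpha<1$, then every point of $\R^n\times[0,\infty)$ has a neighborhood on which the $u_k$ are uniformly bounded above or uniformly bounded below.
\end{lem}

\begin{proof}
Monotonicity in $t$ gives $u_*\ge u_0$. If $z\in\R$ and $z>u_0(x)$, then a small ball about $(x,z)$ lies above $\graph u_k(\cdot,0)$ for all large $k$. By \eqref{sphere}, $u^*(x,0)\le z$. This proves the first assertion.

For $\alpha<1$ consider the level set equation $V_t=\mathcal F(\Db V,\Db^2V)$ on $\R^{n+1}$, where
\[
\mathcal F(p,Y)=|p|^{1-\alpha}\big(\tr Y-|p|^{-2}\langle Yp,p\rangle\big)_+^\alpha,\qquad\mathcal F(0,Y)=0 .
\]
The function $\mathcal F$ is continuous and non-decreasing in $Y$. So the comparison principle \cite[Theorem 2.1]{GGIS} applies. It says that a bounded, upper semicontinuous viscosity subsolution $V_1$ and a bounded, lower semicontinuous viscosity supersolution $V_2$ satisfy $V_1\le V_2$, provided $V_1(X,0)-V_2(X',0)\le C|X-X'|$ for all $X,X'$.

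Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[-\infty,0]$ and $\chi=1$ on $[1,\infty]$. For $j\in\R$, the function $\chi(u_k-X^{n+1}-j)$ is a smooth solution on $\{X^{n+1}+j<k-1\}$. By the stability of viscosity solutions, $\chi(u^*-X^{n+1}-j)$ is a subsolution and $\chi(u_*-X^{n+1}-j)$ is a supersolution. Let $j\to+\infty$ in the first and $j\to-\infty$ in the second. Then $V_1=\mathbf 1_{\{u^*=+\infty\}}$ is a subsolution and $V_2=\mathbf 1_{\{u_*>-\infty\}}$ is a supersolution. The condition at $t=0$ holds by \eqref{D}. Hence $V_1\le V_2$, so at every point $u^*<+\infty$ or $u_*>-\infty$.
\end{proof}

\section{A priori estimates}\label{sec est}

In this section $M_t$ is the part of $\graph u_k(\cdot,t)$ below the height $k$. For $a\ge1$ let
\[
\M_a=\{(X,t)\colon X\in M_t,\ |X|\le a,\ 1/a\le t\le a\}.
\]
All statements are meant for $k$ sufficiently large, depending on the bounded region considered. Constants may depend on $n$, $\alpha$, $u_0$ and that region, but not on $k$.

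\paragraph{Gradient bound and lower bound on $H^\alpha$ for $\alpha\ge1$.}
There is $b=b(n,\alpha)$ such that, for $J=w$ and for $J=F$,
\begin{equation}\label{lower}
\inf_{M_t\cap B_R}J\ge\frac14\inf_{M_0\cap B_{2R}}J\qquad\text{if }0\le t\le R^{1+\alpha}/b .
\end{equation}

\begin{proof}
By scaling we may take $R=1$. We add the term $-\vartheta$ to the cut-off function of \cite{EH} and set
\[
\psi=4-|X|^2-bt-\vartheta .
\]
In $B_2$, \eqref{L amb} and Lemma \ref{lem theta} give
\[
\LL\psi\le-\tfrac b\alpha H^{1-\alpha}+4H+2n-S(H).
\]
The sum of the last three terms is negative for $H\ge H_0(n,\alpha)$. For $H\le H_0$ we have $H^{1-\alpha}\ge H_0^{1-\alpha}$. So $\LL\psi<0$ if $b$ is large.

Let $0<c\le\frac14\inf_{M_0\cap B_2}J$. Then $J-c\psi$ is non-negative at $t=0$ and on $\partial B_2$, and $\LL(J-c\psi)>0$. Hence $J\ge c\psi$. Finally, $\psi\ge1$ for $|X|\le1$ and $t\le1/b$.
\end{proof}

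\paragraph{Integral bounds for $\alpha<1$.}
Put $\ell=-\log w\ge0$ and $\Theta=\log(4+\ell)$. For all $R,T>0$,
\begin{gather}
\sup_{t\le T}\mu(M_t\cap B_R)+\int_0^T\!\!\int_{M_t\cap B_R}(1+H)^{1+\alpha}\dd\mu\dd t\le C,\label{area}\\
\int_0^T\!\!\int_{M_t\cap B_R}|\nabla\Theta|\dd\mu\dd t\le C.\label{Theta}
\end{gather}

\begin{proof}
Let $0\le\phi\in C_c^\infty(B_{2R})$ with $\phi=1$ on $B_R$. We have
\[
\ddt\int\phi\dd\mu+\int HF\phi\dd\mu\le\int F\,|\Db\phi|\dd\mu=\int|\Db\phi|(x,u_k)\,\partial_tu_k\dd x .
\]
The time integral of the right-hand side is at most $\int_{\R^{n+1}}|\Db\phi|$. The initial areas are bounded by Lemma \ref{lem approx}. This proves \eqref{area}.

For \eqref{Theta}, let $f=\log F$. By \eqref{evol},
\[
\LL f=|A|^2+|\nabla f|^2,\qquad\LL\ell=-|A|^2-|\nabla\ell|^2 .
\]
We regard $m=(1+H)^{-1}$ and $\rho=H^{1-\alpha}m$ as functions of $f$. Then $m'=-m(1-m)/\alpha\le0$. Also $\rho'=H^{1-\alpha}m_1$ with $m_1=\sigma m+m'$, and $|m'|+|m_1|+|m_1'|\le C(\alpha)\,m$. Since $\sigma>0$ and $\rho\le\min\{e^{\sigma f},e^{-f}\}$, the function
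\[
Z=\Lambda\int_{-\infty}^f\rho+\rho\,\Gamma,\qquad\Gamma=\frac1{4+\ell},
\]
is bounded for every fixed $\Lambda$. It satisfies
\[
\frac1\alpha\ddt Z=(\Lambda m+m_1\Gamma)\big(\Delta f+|\nabla f|^2+|A|^2\big)+m\Gamma^2\big(-\Delta\ell+|\nabla\ell|^2+|A|^2\big).
\]
For large $\Lambda$ the terms with $|A|^2$ are non-negative. We multiply by $\phi^2$ and integrate by parts. Using $m'\le0$, $\Gamma\nabla\ell=\nabla\Theta$ and $1-2\Gamma\ge\frac12$, we obtain, with $C=C(\alpha)$,
\begin{align*}
\frac1\alpha\int\phi^2\ddt Z\dd\mu\ge\int m\Big[&(\Lambda-C)\phi^2|\nabla f|^2+\tfrac12\phi^2|\nabla\Theta|^2-C\phi^2|\nabla f||\nabla\Theta|\\
&-2(\Lambda+C)\phi|\nabla\phi||\nabla f|-\phi|\nabla\phi||\nabla\Theta|\Big]\dd\mu .
\end{align*}
If $\Lambda=\Lambda(\alpha)$ is large, the bracket is at least $\frac14\phi^2|\nabla\Theta|^2-C'|\nabla\phi|^2$. On the other hand,
\[
\int_0^T\!\!\int\phi^2\ddt Z\dd\mu\dd t=\Big[\int\phi^2Z\dd\mu\Big]_0^T+\int_0^T\!\!\int Z\big(HF\phi^2-F\langle\Db\phi^2,\nu\rangle\big)\dd\mu\dd t
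\]
is bounded by \eqref{area}. So $\iint m\phi^2|\nabla\Theta|^2\le C$. Since \eqref{area} also bounds $\iint\phi^2/m$, the Cauchy--Schwarz inequality gives \eqref{Theta}.
\end{proof}

\paragraph{Gradient bound.}
For every $\alpha>0$ and $a\ge1$,
\begin{equation}\label{gradient}
w\ge c>0\qquad\text{on }\M_a .
\end{equation}

\begin{proof}
For $\alpha\ge1$ this follows from \eqref{lower} with $R$ large. So let $\alpha<1$. Fix $(X_0,t_0)\in\M_a$, and write $w_0=w(X_0,t_0)$.

By Lemma \ref{lem onesided} and compactness, there are $b\ge a$ and $r\in(0,1/a)$, independent of $k$ and of the point, with the following property. One of the two functions $z=b\pm X^{n+1}$ is non-negative on the graph over $B^n_{2r}(x_0)\times[t_0-r,t_0]$. Put $L=2b+4$ and consider the compact set
\[
\mathcal R=\{(X,t)\colon X\in M_t,\ |x-x_0|\le r,\ z\le L,\ t_0-r\le t\le t_0\}.
\]
We have $|X|\le2L$ on $\mathcal R$, and $z(X_0)\le L-4$. For any function $\zeta(x)$,
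\begin{equation}\label{z}
|\nabla z|^2=1-w^2,\qquad|\Delta z|=Hw,\qquad|\langle\nabla\zeta,\nabla z\rangle|\le w\,|D\zeta| .
\end{equation}
Let $V(\eps)$ be the measure of $\mathcal R\cap\{z<L,\ w\le\eps\}$ with respect to $\dd\mu\dd t$.

\emph{Upper bound for $V$.} Let $0\le\zeta\in C_c^\infty(B^n_{2r}(x_0))$ with $\zeta=1$ on $B_r^n(x_0)$. The divergence theorem for the vector field $(L-z)_+\Theta\zeta\nabla z$ gives
\[
\int_{\{z<L\}}\Theta\zeta|\nabla z|^2\dd\mu=\int(L-z)_+\big(\zeta\langle\nabla\Theta,\nabla z\rangle+\Theta\langle\nabla\zeta,\nabla z\rangle+\Theta\zeta\Delta z\big)\dd\mu .
\]
The function $w\Theta$ is bounded. So \eqref{z}, \eqref{area} and \eqref{Theta} bound the integral of $\Theta$ over $\mathcal R\cap\{z<L\}$. Therefore
\begin{equation}\label{V upper}
V(\eps)\le\frac{C}{\log(4+\log(1/\eps))}\qquad\text{for }0<\eps\le1 .
\end{equation}

\emph{Lower bound for $V$.} For a constant $K\ge2$, set $U=G+\varphi$, where
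\[
G=\frac1K\Big(\log\Big(1+\frac w{w_0}\Big)+\vartheta\Big),\qquad\varphi=z+L\Big(\frac{|x-x_0|^2}{r^2}+\frac{t_0-t}r\Big).
\]
Both are non-negative on $\mathcal R$, and $G(X_0,t_0)\le1$. By \eqref{evol} and Lemma \ref{lem theta},
\[
\LL G\ge\frac K2|\nabla G|^2+\frac{S(H)}K .
\]
By \eqref{L amb} and $H^{1-\alpha}\le1+H$, we have $|\LL\varphi|+\sigma H\le C_1(1+H)$ on $\mathcal R$, with $C_1$ independent of $K$. We fix $K=16C_1+2$ and put $\eps=w_0e^{KL}$. We may assume $\eps\le r/(16L)$, since otherwise $w_0$ is bounded below.

Let $p\in B_{1/(4L)}$ and $h\in(L-2,L-1)$. The function $U_p=U-\langle p,X\rangle$ is less than $h$ at $(X_0,t_0)$. It is at least $L-\frac12$ at those points of $\mathcal R$ where $|x-x_0|=r$, $z=L$ or $t=t_0-r$. Hence the earliest point of $\mathcal R\cap\{U_p\le h\}$ is an interior point. There $U_p=h$, $\ddt U_p\le0$, and $U_p$ has a local spatial minimum. With $s=\langle p,\nu\rangle$, this means
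\begin{equation}\label{contact}
p=\nabla U+s\nu,\qquad P:=\nabla^2U-sA\ge0,\qquad N:=sF-\ddt U\ge0 .
\end{equation}
At this point $G\le L$, so $w\le\eps$. By \eqref{contact} and \eqref{z},
\[
|\nabla G|\ge\langle\nabla\varphi,\nabla z\rangle-|p|\ge1-w^2-\frac{2Lw}r-\frac1{4L}\ge\frac12 .
\]
Consequently,
\[
0\le\tr P+\frac{H^{1-\alpha}}\alpha N=-\LL U+\sigma sH\le C_1(1+H)-\frac K8-\frac{S(H)}K .
\]
The choice of $K$ forces $H\ge1$, and the growth of $S$ forces $H\le C$. The same inequality now gives $\tr P\le C$ and $N\le C$.

Consider the smooth map
\[
(X,t,s)\longmapsto(p,h)=\big(\nabla U+s\nu,\ U-\langle\nabla U+s\nu,X\rangle\big)
\]
from $\mathcal R\times[-1,1]$ to $\R^{n+2}$. In the parametrization along the normal, $\mathrm dh+\langle X,\mathrm dp\rangle=-N\dd t$. For fixed $t$, the tangential part of the spatial derivative of $p$ is $P$, and $\partial_sp=\nu$. So the Jacobian with respect to $\dd\mu\dd t\dd s$ is $|N\det P|$.

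We have shown that every point of $B_{1/(4L)}\times(L-2,L-1)$ has a preimage at which $z<L$, $w\le\eps$, and the Jacobian is at most $C$. The area formula gives $V(\eps)\ge c$. Together with \eqref{V upper}, this bounds $\eps$, and hence $w_0$, from below.
\end{proof}

\paragraph{Upper bound on $H$.}
For every $\alpha>0$ and $a\ge1$,
\begin{equation}\label{upper}
H\le C\qquad\text{on }\M_a .
\end{equation}

\begin{proof}
We use the test function of \cite{Maurer} with a different localization. By \eqref{gradient}, $w\ge2c$ on $\M_{2a}$. Put $\tau=t-\frac1{2a}$ and $\psi=4a^2-|X|^2$. At a positive maximum of $\tau\psi^\alpha F/(w-c)$ on $\M_{2a}$ we have
\[
\frac{\nabla F}F=\frac{\nabla w}{w-c}-\alpha\frac{\nabla\psi}\psi .
\]
Apply $\LL$ to the logarithm of the test function. Since $|\nabla w|\le|A|$ and $|\LL\psi|\le C(1+|A|)$, we get at this point
\begin{align*}
0&\le\frac{H^{1-\alpha}}{\alpha\tau}-\frac c{w-c}|A|^2+\Big|\frac{\nabla F}F\Big|^2-\Big|\frac{\nabla w}{w-c}\Big|^2+\alpha\frac{\LL\psi}\psi+\alpha\Big|\frac{\nabla\psi}\psi\Big|^2\\
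&\le\frac{H^{1-\alpha}}{\alpha\tau}-c|A|^2+C\frac{|A|}\psi+\frac C{\psi^2}.
\end{align*}
Thus $H^2\le C\psi^{-2}+CH^{1-\alpha}/\tau$. So $\psi H\le C$ or $\tau H^{1+\alpha}\le C$. In both cases the maximum is bounded.
\end{proof}

\paragraph{Curvature bound.}
For every $\alpha>0$ and $a\ge1$, the functions $D^2u_k$ and $\partial_tu_k$ are bounded and H\"older continuous in $(x,t)$ on $\M_a$, uniformly in $k$. No lower bound on $H$ enters.

\begin{proof}
By \eqref{gradient} and \eqref{upper}, each point of $\M_a$ has a neighborhood in $(x,t)$ of uniform size on which $u_k$, $Du_k$, $\partial_tu_k$ and $H$ are bounded. Since $\dv(wDu_k)=H$, the De Giorgi--Nash estimate \cite[Theorem 13.1]{GT} bounds a spatial H\"older norm of $Du_k$ on a smaller neighborhood. Interpolation with the bound on $\partial_tu_k$ shows that $\nu$ is uniformly H\"older continuous in $(x,t)$.

It suffices to prove the same for $F$. The assertion then follows from \eqref{graph}, from the elliptic Schauder estimates for $g^{ij}(u_k)_{ij}=H/w$, and from another interpolation.

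Fix $(X_0,t_0)\in\M_a$ with normal $\nu_0$. Put $e=1-\langle\nu,\nu_0\rangle$ and
\[
Q(r,\omega)=B_r^n(x_0)\times(t_0-\omega^\sigma r^2,t_0],\qquad Q_\varrho=B^n_\varrho(0)\times(-\varrho^2,0].
\]
Let $\omega_0$ be the bound for $F$. Given $e_0\in(0,\frac18]$, to be fixed below, choose $r_0\le1$ such that $Q(r_0,\omega_0)$ lies in the above neighborhood and $e\le e_0$ on it. Suppose that $\omega\le\omega_0$ and that $F\le\omega$ on $Q(r,\omega)\subset Q(r_0,\omega_0)$. We regard $f=F/\omega\le1$ as a function on $Q_1$, via $x=x_0+ry$ and $t=t_0+\omega^\sigma r^2s$. By \eqref{L graph},
\[
r^2\LL=\tfrac1\alpha f^\sigma\partial_s-g^{ij}\partial_i\partial_j+b^i\partial_i,\qquad|b|\le C .
\]
This operator is uniformly parabolic where $f\ge\frac14$. By \eqref{evol},
\begin{equation}\label{subsuper}
\LL f\ge0,\qquad\LL(f+2e)=|A|^2\big(f-2\langle\nu,\nu_0\rangle\big)\le0 .
\end{equation}

\emph{Step 1. There is $\eps_0>0$ such that $|\{f<\frac12\}|\le\eps_0$ implies $f\ge\frac14$ on $Q_{1/2}$.}
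On the hypersurface dilated by $1/r$, the first inequality in \eqref{subsuper} reads $\frac{\mathrm d}{\mathrm ds}f^{1/\alpha}\ge\Delta f$. This hypersurface has bounded slope, mean curvature and normal speed, and its area element is non-increasing. Let
\[
l_j=\tfrac14+2^{-j-2},\qquad v_j(\xi)=\big(l_j-\max\{\xi,\tfrac14\}\big)_+,\qquad Y_j=|\{f<l_j\}\cap Q_{2l_j}|,
\]
and define
\[
\Psi=\int_f^\infty v_j(\xi)\,\tfrac1\alpha\xi^\sigma\dd\xi,\qquad\Xi=\int_f^\infty v_j(\xi)\dd\xi .
\]
Both functions lie between $0$ and $\mathbf 1_{\{f<l_j\}}$. With $v=v_j(f)$ we have $\Psi\ge cv^2$ and
\[
\frac{\mathrm d}{\mathrm ds}\Psi\le-v\,\Delta f=\Delta\Xi-|\nabla v|^2 .
\]
Let $\zeta(y,s)$ be a standard cut-off function for $Q_{2l_j}$ which equals $1$ on $Q_{2l_{j+1}}$. Multiply by $\zeta^2$, integrate, and move $\Delta$ onto $\zeta^2$. This gives
\[
\sup_s\int(v\zeta)^2\dd y+\iint|D(v\zeta)|^2\dd y\dd s\le C4^jY_j .
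\]
By the parabolic Sobolev inequality, the left-hand side controls $\|v\zeta\|^2_{L^{2(n+2)/n}}$. Since $v\ge2^{-j-3}$ on $\{f<l_{j+1}\}$, we obtain $Y_{j+1}\le C^{j+1}Y_j^{1+2/n}$. So $Y_j\to0$ if $Y_0$ is small.

\emph{Step 2. There are $\rho\in(0,\frac12)$ and $\theta\in(0,1)$ such that $|\{f<\frac12\}|>\eps_0$ implies $f\le\theta$ on $Q_\rho$.}
We use the growth lemma of Krylov and Safonov \cite{KS}. Suppose that $v\le m$ on $Q_1$ with $m\ge0$, that $|\{v\le0\}|\ge\eps_0$, and that on $\{v>0\}$ the function $v$ is a subsolution of a uniformly parabolic operator with bounded coefficients. Then $v\le(1-\gamma)m$ on $Q_\rho$. Here $\rho,\gamma\in(0,\frac12)$ depend only on $n$, $\eps_0$ and the bounds for the operator.

The lemma applies to $v=f+2e-\frac34$, because $f>\frac12$ on $\{v>0\}$. It gives $f\le1-\frac\gamma4+2e_0$ on $Q_\rho$. We fix $e_0=\gamma/16$ and $\theta=1-\gamma/8$.

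\emph{Step 3. If $f\ge\frac14$ on $Q_{1/2}$, then $\osc_{Q_\varrho}f\le C\varrho^\beta$ for $\varrho\le\frac12$ and some $\beta>0$.}
Let $\bar f$ be the midpoint of the range of $f$ on $Q_\varrho$. One of the two subsolutions $\bar f-f$ and $f+2e-\bar f-2\sup_{Q_\varrho}e$ is non-positive on half of $Q_\varrho$. Moreover, $\sup_{Q_\varrho}e\le C\varrho^{\beta'}$ by the H\"older continuity of $\nu$. The rescaled growth lemma gives
\[
\osc_{Q_{\rho'\varrho}}f\le(1-\gamma')\osc_{Q_\varrho}f+C\varrho^{\beta'}
\]
with uniform $\rho',\gamma'\in(0,1)$. Iteration proves the claim.

\emph{Step 4.} Choose $\lambda\in(0,\rho]$ with $\theta^\sigma\lambda^2\le\rho^2$. Put $r_i=\lambda^ir_0$ and $\omega_i=\theta^i\omega_0$, so that $Q(r_{i+1},\omega_{i+1})\subset Q(\rho r_i,\omega_i)$. As long as Step 2 applies, we get inductively $F\le\omega_i$ on $Q(r_i,\omega_i)$. If it first fails to apply at $i=j$, then Steps 1 and 3 give
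\[
\osc_{Q(r_i,\omega_j)}F\le C\omega_j\lambda^{(i-j)\beta}\qquad\text{for }i>j .
\]
In either case there are uniform constants $\lambda_1,\theta_1\in(0,1)$ such that $\osc F\le C\theta_1^i$ on $B^n_{c\lambda_1^i}(x_0)\times(t_0-c\lambda_1^i,t_0]$ for all $i$. This is the H\"older estimate for $F$.
\end{proof}

\section{Strict mean convexity}\label{sec pos}

In this section $\alpha<1$, $u$ is an $H^\alpha$-flow of complete graphs, $T>0$, and $\Omega'$ is a component of $\Omega_T$.

\begin{lem}\label{lem spread}
Suppose that $u$ is, locally in $\Omega\cap\{t>0\}$, a $C^{2;1}$-limit of smooth solutions with $H>0$. Then on $\Omega'$ either $H(\cdot,T)>0$ or $H(\cdot,T)\equiv0$.
\end{lem}

\begin{proof}
Let $F(x_1,T)>0$ and $\overline{B^n_R(x_1)}\subset\Omega'$. By connectedness, it suffices to show that $F(\cdot,T)>0$ on $B^n_R(x_1)$.

Choose $r,\tau,c>0$ so small that $\overline{B^n_R(x_1)}\times[T-\tau,T]\subset\Omega\cap\{t>0\}$, and that the speeds of the approximating solutions satisfy $F_k\ge c$ on $\overline{B^n_r(x_1)}\times[T-\tau,T]$ for large $k$. Let
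\[
\eta=e^{-K|x-x_1|^2}-e^{-KR^2}-\frac{T-t}\tau\le1 .
\]
For large $K$, \eqref{L graph} gives $\LL\eta\le F_k^\sigma/(\alpha\tau)-c_1$ on $\{r\le|x-x_1|\le R\}\times[T-\tau,T]$, with $c_1>0$ independent of $k$. Since $\sigma>0$, we can choose $\eps\in(0,c]$ with $\eps^\sigma<\alpha\tau c_1$.

The function $F_k-\eps\eta$ is non-negative on the parabolic boundary of this set. At a negative minimum we would have $F_k<\eps$, and hence $\LL(F_k-\eps\eta)>0$, which is impossible. So $F\ge\eps\eta$ in the limit.
\end{proof}

\begin{lem}\label{lem Liouville}
Let $\frac{n-2}n\le\alpha<1$. If $H(\cdot,T)\equiv0$ on $\Omega'$, then $u(\cdot,T)=u(\cdot,0)$ on $\Omega'$.
\end{lem}

\begin{proof}
Put $\tilde u=u(\cdot,T)|_{\Omega'}$, and let $\tilde\nu$ and $\tilde w$ belong to this minimal graph. Fix $\tau\in(0,T)$. It suffices to show that
\[
d=\min\{\tilde u-u(\cdot,\tau),1\}\colon\Omega'\to[0,1]
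\]
vanishes. We work on $\mathcal U=\Omega\cap(\Omega'\times[\tau,T])$. Integrals that involve derivatives of $u$ are taken over $\mathcal U$ or its time slices. Constants depend only on $n$, $\alpha$ and $T$.

\emph{Step 1. Two identities.} Define
\[
\xi=\tilde wD\tilde u-wDu,\qquad\theta=|\nu-\tilde\nu|,\qquad E=\frac{\theta^2}{2w},\qquad\tilde E=\frac{\theta^2}{2\tilde w}.
\]
Then $\dv\xi=-H$ and $\nu-\tilde\nu=(\xi,w-\tilde w)$. Taking scalar products with $\tilde\nu/\tilde w$ and $\nu/w$ gives
\begin{equation}\label{xi}
\xi\cdot D\tilde u=\tilde E+w-\tilde w,\qquad\xi\cdot Du=-E+w-\tilde w .
\end{equation}
For every $C^1$ function $\zeta$ with compact support in $\mathcal U$,
\begin{align}
\int H\zeta\dd x&=\int\xi\cdot D\zeta\dd x,\label{id1}\\
\Big[\int E\zeta\dd x\Big]_\tau^T&=\iint\big(u_t\,(\xi\cdot D\zeta-H\zeta)+E\zeta_t\big)\dd x\dd t.\label{id2}
\end{align}
To see \eqref{id2}, write $E=w^{-1}-\tilde w(1+Du\cdot D\tilde u)$. If $u$ is smooth, then $E_t=-\xi\cdot Du_t$, and we integrate by parts. This does not use the flow equation, so the identity extends to $C^{2;1}$ functions by mollification.

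\emph{Step 2. Test functions.} Let $p=1/\alpha$ and $N=\frac{p+1}{p-1}$. Let $s,\eps,\delta\in(0,1)$ with $Ns+\eps\le\frac12$. The functions
\[
\phi=\langle X\rangle^{-Ns}e^{-\eps\langle X\rangle},\qquad\lambda=Ns\langle X\rangle^{-1}+\eps\le\tfrac12
\]
satisfy $|\Db\phi|\le\lambda\phi$. We evaluate them at $X=(x,\tilde u(x))$. Put $h=\tilde u-u+\delta\ge\delta$. By \eqref{xi},
\[
\xi\cdot Dh=E+\tilde E,\qquad\xi\cdot D\phi=\langle\nu-\tilde\nu,\Db\phi\rangle+\tilde E\,\partial_{n+1}\phi\le\lambda\phi\,(\theta+\tilde E).
\]
Let $\eta(h)=h^{-s}e^{-h}$. We have $-\eta'=(1+s/h)\eta$ and $\eta''\ge(1+s/h)^2\eta$. Therefore
\begin{equation}\label{eta}
\begin{gathered}
\eta\le-\eta'\le\eta'',\qquad\frac{(\eta')^2}{\eta''}\le\eta,\\
\frac{\eta^2}{|\eta'|}\le\frac1s\min\{h,1\}^{1-s},\qquad\int_0^h\eta\le3\min\{h,1\}^{1-s}.
\end{gathered}
\end{equation}
Note that $\min\{h,1\}\le d+\delta$ on $\mathcal U$.

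Let $\gamma$ be $\eta$ or $-\eta'$, and set $\zeta=\chi(\gamma(h)\phi)$. Here $\chi$ is smooth, vanishes near $0$, and satisfies $0\le\chi'\le1$. On the support of $\zeta$, the quantities $x$, $\tilde u$ and $h$ are bounded. Since $|\tilde u|\to\infty$ at $\partial\Omega'$, this support is compact in $\mathcal U$. From $\gamma\le-\gamma'$ and Young's inequality we get
\begin{equation}\label{key}
\begin{split}
\xi\cdot D\zeta&\le\chi'\phi\Big(-|\gamma'|(E+\tilde E)+\gamma\lambda(\theta+\tilde E)\Big)\\
&\le\chi'\phi\Big(-|\gamma'|\big(E+\tfrac14\tilde E\big)+2\frac{\gamma^2}{|\gamma'|}\lambda^2\tilde w\Big).
\end{split}
\end{equation}
In both applications below we let $\chi'\uparrow1$ on $(0,\infty)$ and use monotone convergence. Put
\[
J=\int_{\Omega'}(d+\delta)^{1-s}\lambda^2\tilde w\,\phi\dd x<\infty .
\]
With $\gamma=\eta$, \eqref{id1}, \eqref{eta} and \eqref{key} give
\begin{equation}\label{est1}
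\int\big(H\eta+E|\eta'|\big)\phi\dd x\le\frac{2J}s\qquad\text{for all }t\in[\tau,T].
\end{equation}
Next take $\gamma=-\eta'$ in \eqref{id2}. The term $E\zeta_t=u_t\chi'\phi|\gamma'|E$ cancels the term with $E$ in \eqref{key}. We drop $u_tH\zeta\ge0$ and the non-negative boundary term at $T$. Using \eqref{eta}, \eqref{est1} and $u_t=-h_t$, we obtain
\begin{equation}\label{est2}
\frac14\iint u_t\tilde E\eta\,\phi\le\int E|\eta'|\phi\dd x\,\Big|_{t=\tau}+2\iint u_t\eta\,\lambda^2\tilde w\,\phi\le\frac{2J}s+6J .
\end{equation}

\emph{Step 3. Integration in time.} We claim that
\[
\tilde w\,u_t\le2H^\alpha+8\tilde Eu_t .
\]
If $\tilde w\le2w$, this follows from \eqref{graph}. Otherwise $\theta\ge\tilde w/2$, so $\tilde E\ge\tilde w/8$.

For $x\in\Omega'$ choose $t_1\in[\tau,T]$ with $\tilde u(x)-u(x,t_1)=d(x)$. By H\"older's inequality,
\[
\tilde wd\le2T^{1-\alpha}\Big(\int_{t_1}^TH\dd t\Big)^\alpha+8\int_{t_1}^T\tilde Eu_t\dd t .
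\]
One of the two terms is at least $\tilde wd/2$. Since $\tilde wd\le1$ and $p>1$, it follows that
\[
(\tilde wd)^p\le C\int_{t_1}^T(H+\tilde Eu_t)\dd t .
\]
On $[t_1,T]$ we have $\eta(h)\ge e^{-2}(d+\delta)^{-s}$. So \eqref{est1} and \eqref{est2} yield $\int(d+\delta)^{-s}(\tilde wd)^p\phi\dd x\le CJ/s$. Letting $\delta\to0$, we arrive at
\begin{equation}\label{LE}
I:=\int_{\Omega'}d^{p-s}\tilde w^p\phi\dd x\le\frac Cs\int_{\Omega'}d^{1-s}\tilde w\,\lambda^2\phi\dd x .
\end{equation}

\emph{Step 4. Conclusion.} Let $q=\frac{p-s}{p-1}$. Its conjugate exponent $\frac{p-s}{1-s}$ is at least $p$. Since $\tilde w\le1$ and $I<\infty$, H\"older's inequality turns \eqref{LE} into
\[
I\le Cs^{-q}\int_{\Omega'}\lambda^{2q}\phi\dd x .
\]
The hypothesis on $\alpha$ enters through
\[
2q+Ns=\frac2{1-\alpha}+s\ge n+s .
\]
Together with $\langle X\rangle\ge\langle x\rangle$, this gives
\[
\int_{\Omega'}\lambda^{2q}\phi\dd x\le Cs^{2q}\int_{\R^n}\langle x\rangle^{-n-s}\dd x+C\eps^{2q}\int_{\R^n}|x|^{-Ns}e^{-\eps|x|}\dd x\le Cs^{2q-1}+C\eps^s .
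\]
Let $\eps\to0$. Then
\[
\int_{\Omega'}(\tilde wd)^p\langle X\rangle^{-Ns}\dd x\le Cs^{q-1}=Cs^{(1-s)/(p-1)} .
\]
Letting $s\to0$ shows that $d\equiv0$.
\end{proof}

\section{Complete hypersurfaces}\label{sec complete}

\begin{thmprime}
Let $\alpha>0$. Let $u_0\colon\R^n\to\Rb$ be continuous, and smooth with $H[u_0]\ge0$ on $\Omega_0=\{u_0\in\R\}\neq\emptyset$. If $\alpha<1$, assume \eqref{D}. Then there is a continuous function $u\colon\R^n\times[0,\infty)\to\Rb$ with $u(\cdot,0)=u_0$ which has the following properties on $\Omega^+=\{u\in\R,\ t>0\}$.
\begin{enumerate}
\item[(i)] The derivatives $D^2u$ and $u_t$ exist and are locally H\"older continuous, $H\ge0$, and $u$ solves \eqref{graph}. Moreover, $u$ is smooth where $H>0$.
\item[(ii)] If $\alpha<1$, then for each $t>0$ every component of $\graph u(\cdot,t)$ is strictly mean convex or minimal. If in addition $\alpha\ge\frac{n-2}n$, then every minimal component is already a component of $\graph u_0$.
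\item[(iii)] If $\alpha\ge\frac{n-2}n$ and $H[u_0]>0$, then $H>0$ and $u$ is smooth on all of $\Omega^+$.
\end{enumerate}
\end{thmprime}

\begin{rem}
This contains the main theorem of \cite{Maurer} for every $\alpha>0$. Indeed, suppose that $u_0>-\infty$ has compact sublevel sets. Then the height attains its minimum on every component of $\graph u(\cdot,t)$ and is not constant there. By the strong maximum principle, no component is minimal.
\end{rem}

\begin{proof}[Proof of Theorem 1$\,'$]
Take the functions $u_k$ of Lemma \ref{lem approx}. Fix $a>0$ and a compact subset of $\R^n\times(0,\infty)$. By \eqref{gradient} and \eqref{upper}, the truncations $\max\{-a,\min\{u_k,a\}\}$ are uniformly Lipschitz on this set for large $k$. So the functions $\arctan u_k$ are locally equicontinuous. As in \cite{SS}, a subsequence of $(u_k)$ converges locally uniformly, as maps into $\Rb$, to a continuous function $u$ on $\R^n\times(0,\infty)$. By Lemma \ref{lem onesided}, $u$ extends continuously to $t=0$ with the values $u_0$.

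Over a compact subset of $\Omega^+$, the graphs of the subsequence eventually lie in a fixed $\M_a$. By the curvature bound, the convergence there is in $C^{2;1}$, and $D^2u$ and $u_t$ are H\"older continuous. Hence $H\ge0$ and \eqref{graph} holds. Near a point with $H>0$, the equation is uniformly parabolic and depends smoothly on $(Du,D^2u)$. Difference quotients and Schauder estimates show that $u$ is smooth there. This proves (i).

Assertion (ii) follows from Lemmas \ref{lem spread} and \ref{lem Liouville}. Here we note that if $u_0=u(\cdot,T)$ on a component $\Omega'$ of $\Omega_T$, then $|u_0|=\infty$ on $\partial\Omega'$, so $\Omega'$ is a component of $\Omega_0$.

For $\alpha<1$, (iii) follows from (i) and (ii). For $\alpha\ge1$, it follows from (i) and from \eqref{lower} with $J=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
(a) Let $\kappa=\frac{2\alpha}{1-\alpha}$. Then $\alpha(\kappa+2)=\kappa$, and the hypothesis says $\kappa<n-2$. The function $f=-\langle x\rangle^{-\kappa}$ satisfies
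\[
\sum_if_{ii}\ge\kappa(n-2-\kappa)\langle x\rangle^{-\kappa-2},\qquad|D^2f|\le C\langle x\rangle^{-\kappa-2},\qquad|Df|\le C .
\]
So there are $\eps,c>0$ with $H[\lambda f]\ge c\lambda\langle x\rangle^{-\kappa-2}$ for $0\le\lambda\le\eps$. The solution of $\dot\lambda=-(c\lambda)^\alpha$, $\lambda(0)=\eps$, reaches zero at a finite time $T$. On $[0,T]$, the function $v=\lambda(t)f$ satisfies
\begin{equation}\label{barrier}
v_t=(c\lambda)^\alpha\langle x\rangle^{-\kappa}\le H[v]^\alpha .
\end{equation}

Let $u$ be any flow that starts at $u_0=\eps f$. Then $u\ge u_0$, and \eqref{sphere} with $R\to\infty$ gives $u\le0$. For $\delta>0$, the function $u-v+\delta(1+t)$ is positive at $t=0$ and outside a compact subset of $\R^n\times[0,T]$. At a first zero we would have $H[u]\ge H[v]$ and $H[u]^\alpha\le u_t\le v_t-\delta$. This contradicts \eqref{barrier}. So $u\ge v$, and therefore $u\equiv0$ for $t\ge T$.

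(b) Write $X=(y,x_n,z)$ with $y\in\R^{n-1}$. We use the functions $f(y)$ and $v(y,t)$ and the time $T$ from (a), in dimension $n-1$. For small $b>0$ put
\[
\hat f(y,z)=\tfrac12f(y)\big(1+b\tanh(z/\langle y\rangle)\big).
\]
Then $f\le\hat f<0$ and $\partial_z\hat f<0$. The derivatives of order $i$ of $f\tanh(z/\langle y\rangle)$ are bounded by $C_i\langle y\rangle^{-\kappa-i}$. So the computation in (a) shows that $H[\eps\hat f]>0$ if $b$ and $\eps$ are small. The set $K_0=\{x_n\ge\eps\hat f(y,z)\}$ equals $\{z\ge u_0(y,x_n)\}$, where
\[
u_0=\langle y\rangle\,\operatorname{artanh}\Big(\frac1b\Big(\frac{2x_n}{\eps f(y)}-1\Big)\Big)
\]
and $\operatorname{artanh}$ is extended by $\pm\infty$. Thus $u_0$ is a complete graph with $H>0$.

Suppose that $u$ is a flow starting at $u_0$, and let $K_t=\{z\ge u(\cdot,t)\}\subset K_0$. Large spheres show that $K_t\supset\{x_n\ge0\}$. For small $\delta,\delta'>0$ let
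\[
\hat v=v-\delta(1+t)-\delta'\langle z\rangle .
\]
On the closed set $\bigcup_{t\le T}K_t\times\{t\}$, the function $x_n-\hat v$ is positive at $t=0$ and outside a compact set. A first zero would lie on $\graph u(\cdot,t)$. There we would have
\[
H\ge H[\hat v]\ge H[v]-C\delta',\qquad H^\alpha\le\hat v_t=v_t-\delta .
\]
This contradicts \eqref{barrier} if $(C\delta')^\alpha<\delta$. Letting $\delta'\to0$ and then $\delta\to0$, we get $K_T=\{x_n\ge0\}$. So $u(\cdot,T)$ jumps from $+\infty$ to $-\infty$ across $\{x_n=0\}$, which contradicts the continuity of $u$.
\end{proof}

\end{document}
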